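\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Elementary estimates for ultraspherical polynomials]{An elementary proof of the uniform pointwise estimates for ultraspherical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-parameter pointwise bounds for ultraspherical polynomials due to Casarino, Ciatti and Martini. The proof uses two monotone quantities attached to the associated Legendre equation, and no asymptotic approximation. It yields a single inequality, with an explicit constant, that covers both the Bessel and the Hermite regime.
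\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the main theorem of \cite{CCM} directly from the differential equation of the ultraspherical polynomials. Given an integer $d\geq 2$, that theorem concerns the functions
\begin{equation}\label{eq:X}
X^d_{\ell,m}(x)=c_{\ell m}\,(1-x^2)^{m/2-(d-2)/4}\,P^{(m,m)}_{\ell-m-1/2}(x),\qquad x\in[-1,1],
\end{equation}
where $P_j^{(m,m)}$ is the Jacobi polynomial of degree $j$ with both indices equal to $m$,
\[
c_{\ell m}=\frac{[\ell\,\Gamma(\ell-m+1/2)\,\Gamma(\ell+m+1/2)]^{1/2}}{2^m\,\Gamma(\ell+1/2)},
\]
and, with $\NN=\{0,1,2,\dots\}$, the pair $(\ell,m)$ ranges over
\[
I_d=\{(\ell,m) : \ell\in\NN+(d-1)/2,\ m\in\NN+(d-2)/2,\ m\leq\ell\}.
\]
These functions are the factors by which spherical harmonics on $\mathbb{S}^{d}$ are built from those on $\mathbb{S}^{d-1}$. Bounds that describe their passage from oscillation to decay are needed for the sharp multiplier theorems of \cite{CCM1,CCM2}.

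The proof in \cite{CCM}, which builds on \cite{CCM1}, rests on two uniform asymptotic approximations of Legendre functions: that of Boyd and Dunster \cite{BD} by Bessel functions, for $m\leq\epsilon\ell$, and that of Olver \cite{Ol} by Hermite functions, for $m\geq\epsilon\ell$. It also uses estimates for the approximating functions, such as Landau's \cite{La}, the inequality of Haagerup and Schlichtkrull \cite{HS}, and the addition formula for spherical harmonics. None of these is needed here. Apart from calculus, we use only the textbook facts listed in Section \ref{s:prelim}.

Our main tool is the classical method of Sonin's function \cite[\S 7.31]{Sz}. The closest earlier work is that of Krasikov \cite{Kr1} (see also \cite{Kr2}), to whom we owe the idea of applying this method to the weighted polynomial multiplied by $(\tau^2-x^2)^{1/4}$, with $\tau$ near the transition point. For $m>1/2$ and degree at least $2$, he obtains in this way a bound on $(-\tau,\tau)$, whose constant is better than ours for even degrees. His proof uses computer algebra to determine certain signs, and treats odd degrees separately. Dall'Ara and Martini \cite[Section 3]{DM} combine Sonin-type functions with an energy identity, like the one in Section \ref{s:ode} below, to bound eigenfunctions of Schr\"odinger operators with doubling potentials in the transition region. For recent uniform bounds on general Jacobi polynomials, with weights that do not depend on the degree, we refer to Bai and Li \cite{BL} and to Li \cite{Li}; the latter paper also pairs Sonin's method with an integral identity.

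Three observations make the present argument short. First, for a suitable $\tau$, different from the one in \cite{Kr1}, the coefficient that governs Sonin's function is a constant plus two visibly increasing terms. Second, the initial value of Sonin's function is controlled by the $L^2$ normalization through Jensen's inequality, so no gamma function has to be estimated and the parity of the degree plays no role. Third, the resulting bound extends beyond the transition point, and its singularity there can be removed by the mean value theorem.

To state the result, set
\[
b_{\ell,m}=m/\ell,\qquad a_{\ell,m}=(1-b_{\ell,m}^2)^{1/2}.
\]
We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ that depends only on the parameters shown as subscripts. The following is \cite[Theorem 1.1]{CCM}, with the explicit value $1/6$ for the constant called $c$ there.

\begin{theorem}\label{thm:main}
Let $d\geq2$ be an integer, $\epsilon\in(0,1)$ and $(\ell,m)\in I_d$. Let $x\in[-1,1]$ and $y=\sqrt{1-x^2}$. In the range $m\geq\epsilon\ell$,
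\begin{equation}\label{eq:hermite}
|X^d_{\ell,m}(x)|\lesssim_{d,\epsilon}
\begin{cases}
(\ell^{-1}+|x^2-a_{\ell,m}^2|)^{-1/4} &\text{for all $x$,}\\
|x|^{-1/2}(1-x^2)^{(\ell/6-(d-2)/4)_+} &\text{if $|x|\geq 2a_{\ell,m}$.}
\end{cases}
\end{equation}
In the range $m\leq\epsilon\ell$,
\begin{equation}\label{eq:bessel}
|X^d_{\ell,m}(x)|\lesssim_{d,\epsilon}
\begin{cases}
y^{-(d-2)/2}\Bigl(\frac{(1+m)^{4/3}}{\ell^{2}}+|y^2-b_{\ell,m}^2|\Bigr)^{-1/4} &\text{for all $x$,}\\
\ell^{(d-1)/2}\,2^{-m} &\text{if $y\leq b_{\ell,m}/(2e)$.}
\end{cases}
\end{equation}
\end{theorem}

The first lines of \eqref{eq:hermite} and \eqref{eq:bessel} both come from Proposition \ref{prp:uniform}, in which neither $d$ nor $\epsilon$ appears. The second lines come from Propositions \ref{prp:bessel} and \ref{prp:hermite}, which are obtained by integrating one first-order differential inequality.

\section{Notation and preliminaries}\label{s:prelim}

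Throughout, $y=\sqrt{1-x^2}$. For real $m\geq0$ and $\ell=j+m+1/2$ with $j\in\NN$, let
\[
Y_{\ell,m}(x)=c_{\ell m}\,y^m P_j^{(m,m)}(x).
\]
Let $I$ be the set of those pairs $(\ell,m)$ for which $m\in\NN/2$. Then $I_d\subseteq I$ and
\begin{equation}\label{eq:XY}
X^d_{\ell,m}(x)=y^{-(d-2)/2}\,Y_{\ell,m}(x).
\end{equation}
We abbreviate $Y_{\ell,m}$, $a_{\ell,m}$, $b_{\ell,m}$ to $Y$, $a$, $b$.

We need the following facts from \cite[Chapter IV]{Sz}. The polynomial $P=P_j^{(m,m)}$ is even or odd, its coefficients are continuous in $m$, and $P(1)>0$. It satisfies
\begin{equation}\label{eq:jacobi}
(1-x^2)P''-2(m+1)xP'+j(j+2m+1)P=0,
\end{equation}
and the constant $c_{\ell m}$ is such that $\int_{-1}^1Y^2\,dx=1$ \cite[(4.2.1) and (4.3.3)]{Sz}. For $m=0$ we also use that the Legendre polynomials satisfy $|P_j^{(0,0)}|\leq1$ on $[-1,1]$ \cite[\S 7.21]{Sz}. By parity, it is enough to prove all estimates for $x\geq0$.

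Suppose that $m>0$, and put
\[
\lambda=\sqrt{\ell^2-1/4},\qquad \beta=m/\lambda,\qquad \alpha=\sqrt{1-\beta^2}.
\]
Since $m\leq\ell-1/2$, we have $\beta^2\leq m/(\ell+1/2)\leq\min\{m/(m+1),b\}$. Hence
\begin{equation}\label{eq:alpha}
\alpha^2\geq\frac1{1+m},\qquad \alpha^2\geq1-b\geq\frac{a^2}{2},\qquad 0<a^2-\alpha^2=\frac{\beta^2}{4\ell^2}\leq\frac1{4\ell^2}.
\end{equation}
In terms of
\[
D=(1-x^2)\frac{d}{dx},\qquad p(x)=\alpha^2-x^2=y^2-\beta^2,
\]
we have $DY=c_{\ell m}\,y^m(y^2P'-mxP)$, so $Y$ and $DY$ both vanish at $\pm1$. Applying $D$ once more and using \eqref{eq:jacobi}, we obtain the associated Legendre equation in the form
\begin{equation}\label{eq:ode}
D^2Y+\lambda^2p\,Y=0.
\end{equation}

\section{Results from the differential equation}\label{s:ode}

We begin with the energy
\[
E=p\,Y^2+\lambda^{-2}(DY)^2,
\]
defined for $m>0$. By \eqref{eq:ode}, $E'=-2xY^2$. As $E(1)=0$, this gives
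\begin{equation}\label{eq:energy}
E(x)=\int_x^1 2s\,Y(s)^2\,ds,
\end{equation}
so $E$ is positive and decreasing on $[0,1)$. Let $M$ be the maximum of $|Y|$ on $[-1,1]$, and let $x_*\in[0,1)$ be a point where it is attained.

\begin{lemma}\label{lem:energy}
For every real $m>0$ and $\ell\in\NN+m+1/2$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $E(0)\leq\alpha$.
\item On $[\alpha,1)$, the functions $Y$ and $-DY$ are positive and decreasing, and
\[
-DY\geq\lambda\,|p|^{1/2}\,Y.
\]
\item $x_*<\alpha$, and $|DY|\leq\lambda\,p(x_*)^{1/2}M$ on $[x_*,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplying \eqref{eq:ode} by $Y/(1-x^2)$ and integrating by parts, we find that
\[
1-\beta^2\int_{-1}^1\frac{Y^2}{1-x^2}\,dx=\lambda^{-2}\int_{-1}^1(1-x^2)(Y')^2\,dx\geq0.
\]
By \eqref{eq:energy}, $E(0)$ is the mean of $|x|$ with respect to the probability measure $Y^2\,dx$ on $[-1,1]$. Jensen's inequality for the convex function $t\mapsto1/(1-t^2)$ then gives
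\[
\frac1{1-E(0)^2}\leq\int_{-1}^1\frac{Y^2}{1-x^2}\,dx\leq\frac1{\beta^2}=\frac1{1-\alpha^2}.
\]

(ii) On $[\alpha,1)$, the inequality $E>0$ reads $|DY|>\lambda|p|^{1/2}|Y|$. In particular, $Y'$ has no zero there. Since $Y(1)=0$ and $Y$ is positive just to the left of $1$, it follows that $Y'<0$ and $Y>0$ on $[\alpha,1)$. By \eqref{eq:ode}, $D^2Y\geq0$ on this interval, so $-DY$ decreases.

(iii) We have $Y'(x_*)=0$, so $x_*<\alpha$ by (ii). On $[x_*,\alpha]$,
\[
\lambda^{-2}(DY)^2\leq E\leq E(x_*)=p(x_*)M^2,
\]
and on $[\alpha,1)$ the function $|DY|$ decreases, again by (ii).
\end{proof}

The second monotone quantity is a Sonin function. It gives the key estimate.

\begin{proposition}\label{prp:envelope}
For every real $m>0$, $\ell\in\NN+m+1/2$ and $x\in[-1,1]$,
\begin{equation}\label{eq:envelope}
|x^2-\alpha^2|^{1/2}\,Y(x)^2\leq1.
\end{equation}
\end{proposition}

\begin{proof}
On $[0,\alpha)$, let $\rho=p^{-1/4}$, $v=Y/\rho$ and $w=\rho\,DY-Y\,D\rho$. By \eqref{eq:ode},
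\begin{equation}\label{eq:system}
\rho^2Dv=w,\qquad \rho^2Dw=-Bv,\qquad\text{where } B=\lambda^2+\rho^3D^2\rho.
\end{equation}
To compute $B$, let $r=(1-x^2)/p=1+\beta^2/p$. Then
\[
Dx=pr,\qquad D\rho=\tfrac12\,xr\rho,\qquad Dr=2xr(r-1),
\]
and therefore
\[
B=\lambda^2+\frac{r^2}{2}+\frac{x^2\,r\,(5r-4)}{4p}.
\]
The functions $1/p$ and $r$ are positive and increasing on $[0,\alpha)$, and $r\geq1$. So $B$ is increasing and $B\geq\lambda^2$. By \eqref{eq:system}, the function $S=v^2+w^2/B$ satisfies $S'=-w^2B'/B^2\leq0$. Hence, on $[0,\alpha)$,
\[
p^{1/2}\,Y^2=v^2\leq S(0)=\alpha\,Y(0)^2+\frac{(DY)(0)^2}{\alpha B(0)}\leq\frac{E(0)}{\alpha}\leq1,
\]
by Lemma \ref{lem:energy}(i). This holds in particular at $x_*$. Parts (ii) and (iii) of the lemma now show that, on $[\alpha,1)$,
\[
|p|^{1/2}\,Y^2\leq\lambda^{-1}|DY|\,Y\leq p(x_*)^{1/2}M^2\leq1.\qedhere
\]
\end{proof}

It remains to bound $Y$ close to $\alpha$. The width of the transition region is measured by
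\begin{equation}\label{eq:delta}
\delta=\delta_{\ell,m}=\frac{a^{2/3}(1+m)^{4/3}}{\ell^2}\geq\frac{1+m}{\ell^2}.
\end{equation}
The inequality follows from \eqref{eq:alpha} if $m>0$, and is an equality if $m=0$.

\begin{proposition}\label{prp:uniform}
For every $(\ell,m)\in I$ and $x\in[-1,1]$,
\begin{equation}\label{eq:uniform}
|Y(x)|\leq5\,\bigl(\delta+|x^2-a^2|\bigr)^{-1/4}\leq5\,\ell^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The second inequality follows from \eqref{eq:delta}. For the first, suppose that $m\geq1/2$, and put
\[
\eta=\frac14\Bigl(\frac{\alpha\beta^2}{\lambda}\Bigr)^{2/3}=\frac{\alpha^{2/3}m^{4/3}}{4\lambda^2}=\frac{\beta^2}{4}\Bigl(\frac\alpha m\Bigr)^{2/3}\leq\frac{\beta^2}2.
\]
We claim that $M\leq2\eta^{-1/4}$. If $p(x_*)\geq\eta$, this follows from \eqref{eq:envelope} at $x_*$. Otherwise, let $x_1=(\alpha^2+\eta)^{1/2}$, so that
\[
0<x_1-x_*=\frac{\eta+p(x_*)}{x_1+x_*}\leq\frac{2\eta}{\alpha}.
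\]
On $[x_*,x_1]$ we have $1-x^2\geq\beta^2-\eta\geq\beta^2/2$, whence $|Y'|\leq2\lambda\eta^{1/2}M/\beta^2$ by Lemma \ref{lem:energy}(iii). The mean value theorem and \eqref{eq:envelope} at $x_1$ give
\[
M\leq|Y(x_1)|+\frac{4\lambda\eta^{3/2}}{\alpha\beta^2}\,M\leq\eta^{-1/4}+\frac M2,
\]
which proves the claim.

Since $a^2\leq2\alpha^2$, $1+m\leq3m$ and $\lambda\leq\ell$, we have $\delta\leq4\cdot2^{1/3}3^{4/3}\,\eta\leq22\,\eta$. Moreover, $|a^2-\alpha^2|\leq\delta/4$ by \eqref{eq:alpha} and \eqref{eq:delta}. Thus
\[
\bigl(\delta+|x^2-a^2|\bigr)Y^4\leq\tfrac54\,\delta M^4+|x^2-\alpha^2|\,Y^4\leq\tfrac54\cdot22\cdot16+1<5^4.
\]

To treat $m=0$, let $m\to0$ in \eqref{eq:envelope}, with the degree $j$ and the point $x\in(-1,1)$ fixed. Then $\alpha\to1$ by \eqref{eq:alpha}, so $(1-x^2)\,Y_{\ell,0}^4\leq1$. Also $\ell^{-2}\,Y_{\ell,0}^4\leq1$, because $Y_{\ell,0}=\ell^{1/2}P_j^{(0,0)}$. As $a=1$ and $\delta=\ell^{-2}$ in this case, adding the two inequalities gives \eqref{eq:uniform}.
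\end{proof}

Finally, we record the inequality responsible for decay. If $m>0$ and $a\leq x<1$, then $x>\alpha$ and $\lambda^2|p|=m^2-\lambda^2y^2\geq m^2-\ell^2y^2\geq0$. So Lemma \ref{lem:energy}(ii) shows that $Y(x)>0$ and
\begin{equation}\label{eq:decay}
-\frac{Y'(x)}{Y(x)}\geq\frac{\sqrt{m^2-\ell^2y^2}}{y^2}=\frac{\ell\sqrt{x^2-a^2}}{1-x^2}.
\end{equation}

\section{The Bessel regime}

The first form of \eqref{eq:decay} captures the exact order of vanishing of $Y$ at $\pm1$. A bound similar to the next one is derived from representation theory in \cite[Proposition 4.1]{CCM}.

\begin{proposition}\label{prp:bessel}
If $(\ell,m)\in I$, $m>0$ and $y\leq b$, then
\[
|Y(x)|\leq5\,\ell^{1/2}\,(ey/b)^m.
\]
\end{proposition}

\begin{proof}
On $[a,1)$ we have $\sqrt{m^2-\ell^2y^2}\geq m-\ell y\geq0$ and $dy/dx=-x/y$. So, by \eqref{eq:decay},
\[
\frac{d}{dx}\log\bigl(y^{-m}e^{\ell y}\,Y\bigr)=\frac{x(m-\ell y)}{y^2}+\frac{Y'}{Y}\leq0.
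\]
At $x=a$ we have $y=b$ and $\ell y=m$. Hence $Y(x)\leq Y(a)\,(y/b)^me^{m-\ell y}$ on $[a,1]$, and $Y(a)\leq5\,\ell^{1/2}$ by \eqref{eq:uniform}.
\end{proof}

One half of Theorem \ref{thm:main} now follows.

\begin{corollary}\label{cor:bessel}
The estimates \eqref{eq:bessel} hold for all $(\ell,m)\in I_d$ with $m\leq\epsilon\ell$. The second of them holds for all $(\ell,m)\in I_d$, with a constant that depends only on $d$.
\end{corollary}

\begin{proof}
If $m\leq\epsilon\ell$, then $a^2\geq1-\epsilon^2$. Since $|x^2-a^2|=|y^2-b^2|$, the first estimate follows from \eqref{eq:XY}, \eqref{eq:uniform} and the definition of $\delta$.

For the second, let $k=(d-2)/2$, and recall that $m\geq k$. If $m=0$, then $d=2$ and \eqref{eq:uniform} applies. If $m>0$, then $1/b\leq2\ell$, and for $y\leq b/(2e)$ Proposition \ref{prp:bessel} gives
\[
|X^d_{\ell,m}(x)|\leq5\,\ell^{1/2}(e/b)^k(ey/b)^{m-k}\leq5\,(4e)^k\,\ell^{(d-1)/2}\,2^{-m}.\qedhere
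\]
\end{proof}

\section{The Hermite regime}

We now integrate the second form of \eqref{eq:decay}. This step adapts the proof of \cite[Proposition 5.2]{CCM}, where an argument of Titchmarsh \cite[\S 8.2]{Ti} plays the role of \eqref{eq:decay}.

\begin{proposition}\label{prp:hermite}
If $(\ell,m)\in I$ and $2a\leq|x|\leq1$, then
\[
|Y(x)|\leq\sqrt2\,|x|^{-1/2}(1-x^2)^{\ell/6}.
\]
\end{proposition}

\begin{proof}
Here $m>0$, because $a<1$, and we may assume that $2a\leq x<1$. Let $x_0=x/\sqrt2$. Then $x_0^2-\alpha^2\geq x_0^2-a^2\geq x^2/4$, so $Y(x_0)\leq\sqrt{2/x}$ by \eqref{eq:envelope}. For $s\geq x_0$ we have $s^2-a^2\geq s^2/2$. Therefore \eqref{eq:decay} gives
\[
\log\frac{Y(x_0)}{Y(x)}\geq\frac{\ell}{\sqrt2}\int_{x_0}^x\frac{s\,ds}{1-s^2}
=\frac{\ell}{2\sqrt2}\log\frac{1-x^2/2}{1-x^2}\geq\frac\ell6\log\frac1{1-x^2},
\]
where the last step uses $1-x^2/2\geq\sqrt{1-x^2}$ and $4\sqrt2<6$.
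\end{proof}

The next corollary completes the proof of Theorem \ref{thm:main}.

\begin{corollary}
The estimates \eqref{eq:hermite} hold for all $(\ell,m)\in I_d$ with $m\geq\epsilon\ell$.
\end{corollary}

\begin{proof}
We have $b\geq\epsilon$, and $\delta\geq\epsilon/\ell$ by \eqref{eq:delta}. If $y\geq b/(2e)$, then $y^{-(d-2)/2}\lesssim_{d,\epsilon}1$, and the first estimate follows from \eqref{eq:XY} and \eqref{eq:uniform}. If $y\leq b/(2e)$, then Corollary \ref{cor:bessel} gives
\[
|X^d_{\ell,m}(x)|\lesssim_d\ell^{(d-1)/2}\,2^{-\epsilon\ell}\lesssim_{d,\epsilon}1.
\]
This suffices, because $\ell^{-1}+|x^2-a^2|\leq3$.

Now let $|x|\geq2a$. If $\ell/6\leq(d-2)/4$, then the second estimate follows from the first, since $x^2-a^2\geq3x^2/4$. Otherwise it follows, for $|x|<1$, from \eqref{eq:XY} and Proposition \ref{prp:hermite}. It extends to $|x|=1$ by continuity (note that $2a\neq1$, as $b$ is rational).
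\end{proof}

\end{document}
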